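\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Boundary classification for the Volterra square-root process]{A complete boundary classification for the Volterra square-root process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the Volterra square-root process with a completely monotone, non-exponential kernel $K$ to have an atom at zero, to have finite negative moments, and to hit zero. An atom is present at one positive time, or equivalently at all of them, if and only if both $1/(tK(t))$ and $|L_0'(t)|^{1/2}$ are integrable at the origin, where $L_0$ is the density of the resolvent of the first kind. For regularly varying kernels this proves a conjecture of Friesen, Gerhold and Wiedermann, and we also determine the exact logarithmic small-time asymptotics of the atom. The negative moment of order $p$ at time $t$ is finite precisely when $p$ does not exceed the time-dependent Feller index $\gamma(t)$. Zero can be reached by time $T$ precisely when $\gamma(T)<1$, and the Hausdorff dimension of the zero set then has essential supremum $1-\gamma(T)$. In particular, zero is attainable for every unbounded kernel. The criteria for the atom and for negative moments extend to the limit distribution.
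\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

\subsection{Overview}

The variance in the rough Heston model, and in its multi-factor approximations, is a square-root diffusion with memory. How this process behaves near zero decides which changes of measure are admissible and whether likelihood-based estimators are well defined. Without memory, the Feller ratio $2b/\sigma^2$ answers all such questions. The purpose of this paper is to obtain equally definite answers when memory is present.

The Volterra square-root process is the nonnegative solution of
\begin{align}\label{eq:VCIR}
 X_t = x_0 + \int_0^t K(t-s)(b+\beta X_s)\dd s + \sigma\int_0^t K(t-s)\sqrt{X_s}\dd B_s,
\end{align}
with a Brownian motion $B$ and parameters $x_0,b\ge0$, $\beta\in\R$, $\sigma>0$. We impose the usual condition on the kernel.
\begin{enumerate}
\item[(K)] The kernel $K\not\equiv0$ is completely monotone, and there is $H>0$ such that for every $T>0$
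\[
 \int_0^h K(t)^2\dd t+\int_0^T|K(t+h)-K(t)|^2\dd t=O(h^{2H}),\qquad h\searrow0 .
\]
\end{enumerate}
By \cite[Theorem 6.1]{ALP19}, equation \eqref{eq:VCIR} then has a continuous nonnegative weak solution, which is unique in law. If $x_0=b=0$, then $X\equiv0$. If $K(t)=K(0)\e^{-\lambda t}$ with $\lambda\ge0$, then $X$ is a classical CIR process. We leave out these two known cases.
\begin{enumerate}
\item[(N)] $x_0+b>0$, and $K$ is not of the form $K(0)\e^{-\lambda t}$ with $\lambda\geq 0$.
\end{enumerate}
Conditions (K) and (N) are assumed in all statements below.

The closest earlier work is that of Friesen, Gerhold and Wiedermann \cite{FGW26}, who consider two classes of kernels. For $K\in C^1(\R_+)$ they introduce a time-dependent Feller condition and show that it is sufficient for non-attainment of zero. They also give a sufficient condition and a different necessary condition for finite negative moments. For rough kernels that are regularly varying at zero, they prove that there is an atom at small times, and also at large times if the process is subcritical. They conjecture that the atom exists in between as well. For the fractional kernel, the atom at all times was obtained in \cite{FGW26} and independently by Bourdon and Jeannin \cite{BJ26}. It has since been used in the study of pathwise non-uniqueness \cite{Hub26}, see also \cite{Neu26}. Feller-type tests for more general Volterra equations with regular kernels are due to Bondi and Pulido \cite{BP24}.

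We replace these partial criteria by equivalences that hold on the whole class (K), with no smoothness or regular variation at the origin. Markovian counterparts of our results are Grey's extinction criterion \cite{Gre74} and the description of zero sets of CBI processes in \cite{FUB14}. In the superprocess representation of \v{Z}itkovi\'c \cite{Zit26}, the process $X$ is an occupation density. From this point of view, the atom problem is related to the vanishing of the density of a stable superprocess at a fixed point, for which we refer to \cite{Hug20}.

\subsection{The Volterra Riccati equation}

Set
\[
 c=\frac{\sigma^2}{2},\qquad \kappa=\frac1{K(0+)}\in[0,\infty).
\]
By \cite[Chapter 5, Theorem 5.4]{GLS90}, there is a measure $L$ with $K\ast L=1$, called the resolvent of the first kind. It has the form $L(\mathrm dt)=\kappa\delta_0(\mathrm dt)+L_0(t)\dd t$ with $L_0$ completely monotone and locally integrable. We write
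\[
 \nu(t)=-L_0'(t),\qquad t>0 .
\]
The function $\nu$ is completely monotone, and it vanishes identically only for exponential kernels. Hence $\nu$ and $L_0$ are strictly positive on $(0,\infty)$ by (N).

According to \cite[Theorem 6.1]{ALP19}, for each $u\ge0$ the equation
\begin{align}\label{eq:Riccati}
 V_u=uK+K\ast(\beta V_u-cV_u^2)
\end{align}
has a unique solution $V_u\in L^2_{\rm loc}(\R_+)$. This solution is nonnegative, and
\begin{align}\label{eq:Laplace}
 \E\big[\e^{-uX_t}\big]=\e^{-\Phi_u(t)},\qquad \Phi_u(t)=x_0R_u(t)+bI_u(t),
\end{align}
where
\begin{align}\label{eq:IR}
 I_u(t)=\int_0^tV_u(s)\dd s,\qquad R_u(t)=(L\ast V_u)(t)=u+\int_0^t\big(\beta V_u(s)-cV_u(s)^2\big)\dd s .
\end{align}
The law of $X_t$ near zero is thus governed by the behaviour of $I_u$ and $R_u$ as $u\to\infty$.

\subsection{The atom at zero}

Our first main result is an integral test that involves only the kernel.

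\begin{Theorem}[Atom at zero]\label{thm:atom}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\P[X_t=0]>0$ for some $t>0$.
\item[(ii)] $\P[X_t=0]>0$ for every $t>0$.
\item[(iii)] The kernel satisfies
\begin{align}\label{eq:A}
 \int_0^1\frac{\mathrm dt}{tK(t)}<\infty\qquad\text{and}\qquad\int_0^1\sqrt{\nu(t)}\dd t<\infty. \tag{A}
\end{align}
\end{enumerate}
\end{Theorem}

The first integral is the one suggested by scaling, since $1/(tK(t))$ is the size of $V_u(t)$ at which the quadratic term in \eqref{eq:Riccati} becomes comparable to $V_u(t)$ itself. The second integral comes from the memory, through which large values of $V_u$ near the origin act as a source at all later times. The next corollary locates the threshold.

\begin{Corollary}\label{cor:log}
For $\delta>0$ and small $t>0$, let $g_\delta(t)=\log(1/t)\,(\log\log(1/t))^\delta$.
\begin{enumerate}
\item[(a)] If $\liminf_{t\searrow0}K(t)/g_\delta(t)>0$ for some $\delta>2$, then $\P[X_t=0]>0$ for all $t>0$.
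\item[(b)] If $\limsup_{t\searrow0}K(t)/g_1(t)<\infty$, then $\P[X_t=0]=0$ for all $t>0$.
\item[(c)] For each $\delta\in(1,2]$ there is a kernel $K\sim g_\delta$ satisfying {\rm(K)} for which the first integral in \eqref{eq:A} converges and the second one diverges.
\end{enumerate}
\end{Corollary}

For $K\in C^1(\R_+)$ the function $L_0$ is bounded, so the second integral in \eqref{eq:A} converges while the first one diverges. Together with (c), this shows that neither condition can be dropped. Part (a) covers all kernels of the form
\begin{align}\label{eq:RV}
 K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\ell(t),\qquad \alpha\in(1/2,1),\quad \ell\text{ slowly varying at }0,
\end{align}
and therefore proves the conjecture in \cite[Section 1.6]{FGW26}. For these kernels we can also identify the size of the atom. As in \cite{FGW26}, let
\[
 C_*(\alpha)=2(2\alpha-1)\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)},\qquad
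 \Lambda_\alpha(t)=x_0\frac{\Gamma(1-\alpha)}{\Gamma(2-2\alpha)}\frac{t^{1-2\alpha}}{\ell(t)^2}+\frac b{1-\alpha}\frac{t^{1-\alpha}}{\ell(t)} .
\]

\begin{Theorem}[Rough case]\label{thm:rough}
If $K$ satisfies \eqref{eq:RV}, then
\[
 -\log\P[X_t=0]\sim\frac{C_*(\alpha)}{\sigma^2}\Lambda_\alpha(t),\qquad t\searrow0 .
\]
\end{Theorem}

The upper bound on $-\log\P[X_t=0]$ is part of \cite[Theorem 1.6]{FGW26}, and so is the case of the fractional kernel with $\beta=0$. What is new is the matching lower bound. The lower bound in \cite{FGW26} has a smaller constant, for example by a factor $8$ when $\alpha=3/4$.

\subsection{Negative moments and hitting zero}

Both questions are decided by the Feller index
\begin{align}\label{eq:gamma}
 \gamma(t)=\frac{2(b+x_0L_0(t))}{\sigma^2K(0+)}=\frac{\kappa}{c}\big(b+x_0L_0(t)\big),\qquad t\in(0,\infty].
\end{align}
For $K\in C^1(\R_+)$ this is the function $\gamma_-$ of \cite{FGW26}. It is continuous and nonincreasing, and it vanishes when $K$ is unbounded.

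\begin{Theorem}[Negative moments]\label{thm:moments}
For all $t>0$ and $p>0$,
\[
 \E[X_t^{-p}]<\infty\quad\Longleftrightarrow\quad p\le\gamma(t).
\]
\end{Theorem}

For $K\in C^1(\R_+)$, finiteness for $p<\gamma(t)$ was shown in \cite[Theorem 1.2]{FGW26}, and an interval of exponents $[\gamma_-(t),\gamma_+(t))$ was left open there. Theorem \ref{thm:moments} closes this gap.

\begin{Remark}
The critical moment is finite, whereas it is infinite for the classical CIR process. The reason is that any nontrivial memory improves the bound on the Laplace transform by a factor $\exp(-\varepsilon\sqrt{\log u})$. In particular, if $x_0=0$ and {\rm(N)} holds, then the strict inequality in \cite[Corollary 1.4]{FGW26} has to be replaced by a weak one.
\end{Remark}

We turn to the sample paths. Let $\Z=\{t>0:X_t=0\}$ and $\tau_0=\inf\Z$, and write $\dim$ for the Hausdorff dimension.

\begin{Theorem}[Hitting zero]\label{thm:hitting}
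Let $0\le S<T<\infty$.
\begin{enumerate}
\item[(a)] If $\gamma(T)\ge1$, then $\Z\cap(0,T]=\emptyset$ almost surely.
\item[(b)] If $\gamma(T)<1$, then $\dim(\Z\cap[S,T])\le1-\gamma(T)$ almost surely, and
\[
 \P\big[\dim(\Z\cap[S,T])\ge\xi\big]>0\qquad\text{for all }\xi\in(0,1-\gamma(T)).
\]
\end{enumerate}
In particular, $\P[\tau_0\le T]>0$ if and only if $\gamma(T)<1$, and $\P[\tau_0=\infty]=1$ if and only if $\gamma(\infty)\ge1$.
\end{Theorem}

For $K\in C^1(\R_+)$, part (a) is due to \cite[Theorem 1.5]{FGW26}, where it is derived from the semimartingale decomposition of $X$. Our proof also allows $K'(0+)=-\infty$. Part (b) shows that the time-dependent Feller condition is necessary, and that zero is attainable for every unbounded kernel. Table \ref{tab} lists the resulting regimes. The third one contains, for instance, the kernel $K(t)=\log(1+t^{-\alpha})$ with $\alpha\in(0,1]$.

\begin{table}[ht]
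\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lcccc@{}}
\toprule
Regime & $\P[\tau_0\le T]$ & $\operatorname{ess\,sup}\dim(\Z\cap[0,T])$ & $\P[X_T=0]$ & $\E[X_T^{-p}]<\infty$\\
\midrule
$\gamma(T)\ge1$ & $0$ & -- & $0$ & $p\le\gamma(T)$\\
$0<\gamma(T)<1$ & $>0$ & $1-\gamma(T)$ & $0$ & $p\le\gamma(T)$\\
$\kappa=0$, \eqref{eq:A} fails & $>0$ & $1$ & $0$ & never\\
\eqref{eq:A} holds & $>0$ & $1$ & $>0$ & never\\
\bottomrule
\end{tabular}
\medskip
\caption{Boundary classification under (K) and (N).}\label{tab}
\end{table}

\subsection{The limit distribution}

Suppose that the process is subcritical, which means $\beta<L_0(\infty)$. Then $X_t$ converges in law as $t\to\infty$ to a probability measure $\pi_{x_0}$ with
\begin{align}\label{eq:pi}
 \int_{\R_+}\e^{-ux}\,\pi_{x_0}(\mathrm dx)=\exp\big(-(b+x_0L_0(\infty))I_u(\infty)\big),
\end{align}
see \cite{FJ24} and \cite[Sections 1.6 and 4.3]{FGW26}. If $b+x_0L_0(\infty)=0$, then $\pi_{x_0}=\delta_0$. In all other cases the criteria above carry over to $t=\infty$, which sharpens \cite[Theorem 1.10]{FGW26}.

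\begin{Theorem}[Limit distribution]\label{thm:limit}
Suppose that $\beta<L_0(\infty)$ and $b+x_0L_0(\infty)>0$. Then $\pi_{x_0}(\{0\})>0$ if and only if \eqref{eq:A} holds. For $p>0$, the integral $\int_{\R_+}x^{-p}\,\pi_{x_0}(\mathrm dx)$ is finite if and only if $p\le\gamma(\infty)$.
\end{Theorem}

\subsection{Structure of the work}

Section \ref{sec:pointwise} reduces \eqref{eq:Riccati} to the case $\beta=0$ and provides pointwise inequalities, one of which quantifies the effect of memory. In Section \ref{sec:bounds} we decide when $I_u$ stays bounded as $u\to\infty$ and compute its logarithmic growth rate. The upper bounds there come from differential inequalities for the Laplace transform of $V_u$ in the time variable. Section \ref{sec:boundary} contains the proofs of the theorems stated above. The comparison principle, a change of measure, and the proof of Corollary \ref{cor:log} are placed in the appendix.

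\section{Pointwise inequalities for the Volterra Riccati equation}\label{sec:pointwise}

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and we set
\[
 U(t)=\int_0^tK(s)\dd s,\qquad Q(t)=\int_0^tK(s)^2\dd s .
\]
Since $K$ is nonincreasing and $K\ast L=1$, we have
\begin{align}\label{eq:kernel}
 tK(t)\le U(t)\le2U(t/2),\qquad \int_0^ts\nu(s)\dd s\le\int_0^tL_0(s)\dd s\le\frac1{K(t)} .
\end{align}
The bound $0\le V_u\le uK+|\beta|K\ast V_u$ shows that $V_u$ is locally bounded on $(0,\infty)$. By \eqref{eq:Riccati} it therefore has a version that is continuous on $(0,\infty)$, and we always use this version. Monotonicity of $L_0$ gives
\begin{align}\label{eq:Philower}
 R_u(t)\ge L_0(t)I_u(t),\qquad\text{and hence}\qquad\Phi_u(t)\ge(b+x_0L_0(t))I_u(t).
\end{align}

In terms of the derivative $D_Lf=(L\ast f)'$ from Appendix \ref{app:comparison}, equation \eqref{eq:Riccati} reads
\[
 D_LV_u-\beta V_u+cV_u^2=0,\qquad (L\ast V_u)(0)=u .
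\]
By Lemma \ref{lem:comparison}, $V_u$ is nondecreasing in $u$. We denote the limits as $u\to\infty$ by $V_\infty$, $I_\infty$, $R_\infty$ and $\Phi_\infty$. They may be infinite.

The first lemma removes the linear term. It uses a constant shift as a supersolution, as was done for the fractional kernel in \cite[Theorem 3.2]{FGW26}.

\begin{Lemma}[Reduction to $\beta=0$]\label{lem:beta}
Let $V_u^0,I_u^0,R_u^0$ be the functions corresponding to $\beta=0$. For all $u\ge0$ and $t>0$,
\[
 |V_u(t)-V_u^0(t)|\le\frac{|\beta|}c,\qquad |I_u(t)-I_u^0(t)|\le\frac{|\beta|}c\,t,\qquad|R_u(t)-R_u^0(t)|\le\frac{|\beta|}cL([0,t]).
\]
\end{Lemma}

\begin{proof}
Let $\beta_1=\min\{\beta,0\}$ and $\beta_2=\max\{\beta,0\}$, and let $f_1,f_2$ be the corresponding solutions of \eqref{eq:Riccati}. Put $\mathcal Nf=D_Lf-\beta_2f+cf^2$ and $C=|\beta|/c$. Then $\mathcal Nf_2=0$, while
\[
 \mathcal Nf_1=-|\beta|f_1\le0,\qquad \mathcal N(f_1+C)=CL_0+|\beta|f_1+C(|\beta|-\beta_2)\ge0 .
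\]
Moreover, $(L\ast(f_1+C))(0)=u+\kappa C\ge u$. Lemma \ref{lem:comparison} yields $f_1\le f_2\le f_1+C$, which is the first bound. The other two follow by integration.
\end{proof}

\begin{Lemma}\label{lem:basic}
Let $\beta=0$. For all $u\ge0$ and $t>0$ the following hold:
\begin{enumerate}
\item[(a)] $V_u(t)\le K(t)R_u(t)\le uK(t)$ and $U(t)R_u(t)\le I_u(t)$.
\item[(b)] $I_u(t)\le2I_u(t/2)$.
\item[(c)] $V_\infty(t)\ge K(t)^2/\big(8cK(t/2)Q(t)\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{eq:IR}, $R_u$ is nonincreasing and $R_u\le u$. Using $K(t-s)\ge K(t)$ in \eqref{eq:Riccati} gives $V_u\le KR_u$. Furthermore, $I_u=K\ast L\ast V_u=K\ast R_u\ge UR_u$.

(b) By (a), $U^2(I_u/U)'=V_uU-KI_u\le K(R_uU-I_u)\le0$. Thus $I_u/U$ is nonincreasing, and the claim follows from \eqref{eq:kernel}.

(c) Inserting $V_u\le uK$ into \eqref{eq:Riccati} gives $V_\infty\ge uK-cu^2K\ast K^2$ for every $u$. Maximising over $u$ yields $V_\infty\ge K^2/(4cK\ast K^2)$. Finally,
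\[
 (K\ast K^2)(t)=\int_0^{t/2}\big(K(t-s)K(s)^2+K(s)K(t-s)^2\big)\dd s\le2K(t/2)Q(t).\qedhere
\]
\end{proof}

The next inequality is responsible for the second condition in \eqref{eq:A}, and also for the finiteness of the critical moment.

\begin{Lemma}[Memory inequality]\label{lem:memory}
Let $\beta=0$. For all $u\ge0$ and $t>0$,
\[
 \nu(t)I_u(t)\le\frac{4V_u(t)}{U(t)}+2cV_u(t)^2 .
\]
\end{Lemma}

\begin{proof}
We restart the equation at $h=t/2$. For $s\in(0,h]$ define
\[
 f(s)=V_u(h+s),\qquad F(s)=\int_0^h\nu(h+s-r)V_u(r)\dd r\ge\nu(t)I_u(h).
\]
By Tonelli's theorem,
\[
 \int_0^sF(r)\dd r=(L_0\ast V_u)(h)-\int_0^hL_0(h+s-r)V_u(r)\dd r<\infty .
\]
Combining this with \eqref{eq:IR}, we obtain
\[
 (L\ast f)(s)=R_u(h+s)-\int_0^hL_0(h+s-r)V_u(r)\dd r=\kappa V_u(h)+\int_0^s\big(F(r)-cf(r)^2\big)\dd r .
\]
Hence $D_Lf+cf^2=F$ and $(L\ast f)(0)\ge0$. Let $w\ge0$ solve $w/U(h)+cw^2=\nu(t)I_u(h)$, and put $g=wU/U(h)$. Then $(L\ast g)(0)=0$ and $D_Lg=w/U(h)$, so that $D_Lg+cg^2\le F$ on $(0,h]$. Lemma \ref{lem:comparison} and continuity give $V_u(t)=f(h)\ge g(h)=w$. Therefore
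\[
 \nu(t)I_u(t/2)\le\frac{V_u(t)}{U(t/2)}+cV_u(t)^2 .
\]
It remains to apply Lemma \ref{lem:basic}(b) and \eqref{eq:kernel}.
\end{proof}

\section{Bounds on the Volterra Riccati equation}\label{sec:bounds}

By Lemma \ref{lem:beta}, each of the three theorems in this section holds for all $\beta\in\R$ once it holds for $\beta=0$. We therefore take $\beta=0$ in all computations.

Denote Laplace transforms by a hat, and define for $\lambda>0$
\[
 \phi(\lambda)=\frac1{\widehat K(\lambda)}=\lambda\widehat L(\lambda)=L_0(\infty)+\kappa\lambda+\int_0^\infty(1-\e^{-\lambda t})\nu(t)\dd t,\qquad y_u(\lambda)=\widehat{V_u}(\lambda).
\]
The function $\phi$ is positive, increasing and concave, and $\phi'(\infty)=\kappa$. Since $V_u\le uK$, the transforms of $V_u$ and $V_u^2$ are finite, and \eqref{eq:Riccati} becomes $\phi y_u=u-c\widehat{V_u^2}$. Differentiation in $\lambda$ removes $u$ from this identity. As $y_u'\le0\le y_u''$, we get
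\begin{align}
 c\int_0^\infty t\e^{-\lambda t}V_u(t)^2\dd t&=(\phi y_u)'(\lambda)\le\phi'(\lambda)y_u(\lambda),\label{eq:first}\\
 c\int_0^\infty t^2\e^{-\lambda t}V_u(t)^2\dd t&=-(\phi y_u)''(\lambda)\le|\phi''(\lambda)|y_u(\lambda)+2\phi'(\lambda)|y_u'(\lambda)|.\label{eq:second}
\end{align}
This is in the spirit of the test function method for semilinear equations \cite{MiPo01}.

\subsection{Integrability of the maximal solution}

\begin{Theorem}[Sufficiency]\label{thm:suff}
If \eqref{eq:A} holds, then $I_\infty(t)$ and $R_\infty(t)$ are finite for all $t>0$.
\end{Theorem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\lambda y_u'(\lambda)^2\le\int_0^\infty t^2\e^{-\lambda t}V_u(t)^2\dd t$. With \eqref{eq:second} this is a quadratic inequality for $|y_u'|$, which implies
\[
 |y_u'(\lambda)|\le\frac{2\phi'(\lambda)}{c\lambda}+\sqrt{\frac{|\phi''(\lambda)|\,y_u(\lambda)}{c\lambda}} .
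\]
We integrate over $[1,\infty)$. Since $y_u$ decreases to zero,
\begin{align}\label{eq:y1}
 y_u(1)\le\frac{2P_1}c+P_2\sqrt{\frac{y_u(1)}c},\qquad P_1=\int_1^\infty\frac{\phi'(\lambda)}\lambda\dd\lambda,\quad P_2=\int_1^\infty\sqrt{\frac{|\phi''(\lambda)|}\lambda}\dd\lambda .
\end{align}

Let us check that $P_1$ and $P_2$ are finite. By concavity and $\lambda\widehat K(\lambda)\ge(1-\e^{-1})K(1/\lambda)$, we have $\phi'(\lambda)\le\phi(\lambda)/\lambda\le2/K(1/\lambda)$. Thus $P_1\le2\int_0^1(tK(t))^{-1}\dd t<\infty$. Next, since $\nu$ is nonincreasing,
\[
 |\phi''(\lambda)|=\int_0^\infty t^2\e^{-\lambda t}\nu(t)\dd t\le\frac{2\nu(1/2)}{\lambda^3}+\sum_{n\ge1}2^{-3n}\nu(2^{-n-1})\exp(-2^{-n-1}\lambda).
\]
The square root is subadditive, and $\int_0^\infty\lambda^{-1/2}\exp(-2^{-n-2}\lambda)\dd\lambda=\sqrt\pi\,2^{n/2+1}$. Hence
\[
 P_2\lesssim1+\sum_{n\ge1}2^{-n}\sqrt{\nu(2^{-n-1})}\lesssim1+\int_0^1\sqrt{\nu(t)}\dd t<\infty .
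\]

Now \eqref{eq:y1} yields $cy_u(1)\le4P_1+P_2^2$ for every $u$. Since $I_u(t)\le\e^ty_u(1)$, and $R_u(t)\le I_u(t)/U(t)$ by Lemma \ref{lem:basic}(a), the proof is complete.
\end{proof}

For the converse we must allow $K$ to vary irregularly. This is handled by working on a doubly exponential scale. Fix $N\ge2$ with $2HN\ge1$, and define for $i\ge0$
\begin{align}\label{eq:grid}
 t_i=\exp(-N^i),\qquad k_i=K(t_i),\qquad h_i=\frac{N^i}{k_i}.
\end{align}
Then $t_{i+1}=t_i^N$ and $N^i\le\int_{t_{i+1}}^{t_i}t^{-1}\dd t\le N^{i+1}$. From \eqref{eq:kernel} and the Cauchy--Schwarz inequality we obtain
\begin{align}
 \int_{t_{i+1}}^{t_i}\frac{\mathrm dt}{U(t)}&\le\int_{t_{i+1}}^{t_i}\frac{\mathrm dt}{tK(t)}\le Nh_i,\label{eq:block1}\\
 A_i:=\int_{t_{i+1}}^{t_i}\sqrt{\nu(t)}\dd t&\le\Big(N^{i+1}\int_0^{t_i}t\nu(t)\dd t\Big)^{1/2}\le\sqrt{Nh_i}.\label{eq:block2}
\end{align}

\begin{Theorem}[Necessity]\label{thm:nec}
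If $I_\infty(t)<\infty$ for some $t>0$, then \eqref{eq:A} holds.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:basic}(b), $I_\infty$ is finite everywhere. Put $z_i=I_\infty(t_i)$. The constants below do not depend on $i$.

\textit{Step 1. The first integral.} Let $t\in[t_{i+1},t_i]$. Then $t/2\ge t^N\ge t_{i+2}$, and (K) gives
\[
 Q(t)\le Q(t^N)+tK(t^N)^2\lesssim t^{2HN}+tk_{i+2}^2\lesssim tk_{i+2}^2 .
\]
Lemma \ref{lem:basic}(c) therefore shows that $V_\infty(t)\gtrsim k_i^2/(tk_{i+2}^3)$. Integrating over $[t_{i+1},t_i]$, we find
\[
 z_i-z_{i+1}\gtrsim\frac{N^ik_i^2}{k_{i+2}^3}=N^{-6}\,\frac{h_{i+2}^3}{h_i^2}.
\]
By Young's inequality, there are constants $C,C'$ with
\begin{align}\label{eq:recursion}
 h_{i+2}\le C(z_i-z_{i+1})^{1/3}h_i^{2/3}\le C'(z_i-z_{i+1})+\tfrac12h_i .
\end{align}
Summing over $0\le i\le n$ gives $\frac12\sum_{i=0}^nh_i\le h_0+h_1+C'z_0$. Thus $\sum_ih_i<\infty$, and the first integral in \eqref{eq:A} converges by \eqref{eq:block1}.

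\textit{Step 2. The second integral.} Let $s_i=\sum_{j\ge i}h_j\in(0,\infty)$. We sum the first inequality in \eqref{eq:recursion} over all indices from $i$ on. H\"older's inequality gives
\begin{align}\label{eq:tails}
 s_{i+2}\le Cz_i^{1/3}s_i^{2/3}.
\end{align}
To estimate $A_i$ we distinguish two cases. If $s_{i+3}\le s_i/2$, then \eqref{eq:block2} yields
\[
 A_i\le\sqrt{Ns_i}\lesssim\sqrt{s_i}-\sqrt{s_{i+3}} .
\]
If $s_{i+3}>s_i/2$, then \eqref{eq:tails} yields $z_{i+1}\gtrsim s_{i+3}^3/s_{i+1}^2\ge s_i/8$. Letting $u\to\infty$ in Lemma \ref{lem:memory}, we have $\sqrt\nu\lesssim(V_\infty+1/U)/\sqrt{I_\infty}$. Together with \eqref{eq:block1}, this gives
\[
 A_i\lesssim\int_{t_{i+1}}^{t_i}\frac{V_\infty(t)}{\sqrt{I_\infty(t)}}\dd t+\frac{h_i}{\sqrt{s_i}}
 \le2\big(\sqrt{z_i}-\sqrt{z_{i+1}}\big)+2\big(\sqrt{s_i}-\sqrt{s_{i+1}}\big).
\]
In both cases $A_i$ is bounded by nonnegative terms of convergent telescoping series. Hence $\sum_iA_i<\infty$.
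\end{proof}

\subsection{Logarithmic growth}

\begin{Theorem}[Growth in $u$]\label{thm:growth}
For every $t>0$ the following assertions hold:
\begin{enumerate}
\item[(a)] If $\kappa>0$, then there is $\varepsilon>0$ such that, for all sufficiently large $u$,
\[
 I_u(t)\ge\frac\kappa c\log u+\varepsilon\sqrt{\log u}.
\]
\item[(b)] For any $\kappa\ge0$,
\[
 \lim_{u\to\infty}\frac{I_u(t)}{\log u}=\frac\kappa c,\qquad\lim_{u\to\infty}\frac{R_u(t)}{\log u}=\frac\kappa cL_0(t).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We modify the subsolution of \cite[Theorem 3.4]{FGW26} so that $L_0$ may be unbounded. Let
\[
 E(s)=\exp\Big(-\frac1\kappa\int_0^sL_0(r)\dd r\Big),\qquad W(s)=\frac{\kappa uE(s)}{\kappa^2+cu\int_0^sE(r)\dd r}.
\]
The function $W$ is absolutely continuous and nonincreasing, with $\kappa W(0)=u$ and $\kappa W'=-L_0W-cW^2$. Since $W'\le0$, we have $(L_0\ast W')(s)\le L_0(s)(W(s)-W(0))$. Hence \eqref{eq:DLac} gives $D_LW\le\kappa W'+L_0W=-cW^2$. By Lemma \ref{lem:comparison}, $W\le V_u$, and so
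\[
 I_u(t/2)\ge\frac\kappa c\log\Big(1+\frac{cu}{\kappa^2}\int_0^{t/2}E(r)\dd r\Big)\ge\frac\kappa c\log u-C
\]
with $C$ independent of $u$. For $s\in[t/2,t]$, Lemma \ref{lem:memory} now shows that
\[
 \frac{4V_u(s)}{U(t/2)}+2cV_u(s)^2\ge\nu(t)\Big(\frac\kappa c\log u-C\Big).
\]
As $\nu(t)>0$, it follows that $V_u\gtrsim\sqrt{\log u}$ on $[t/2,t]$ for large $u$. Adding the integral over this interval to $I_u(t/2)$ proves (a).

(b) Let $j=1$ if $\kappa>0$, and $j=2$ if $\kappa=0$. Then $I_u(u^{-j})\le uU(u^{-j})\le C$ for $u\ge1$, because $K$ is bounded in the first case and $U(s)\le\sqrt{sQ(s)}$ in the second. Fix $\lambda>0$ and put
\[
 l_u=\int_{u^{-j}}^\infty\frac{\e^{-\lambda s}}s\dd s=j\log u+O(1).
\]
The Cauchy--Schwarz inequality and \eqref{eq:first} give $y_u(\lambda)\le C+(l_u\phi'(\lambda)y_u(\lambda)/c)^{1/2}$, and therefore
\[
 y_u(\lambda)\le2C+\frac{\phi'(\lambda)}c\,l_u .
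\]
Let $\delta\in(0,t)$. Using \eqref{eq:first} again, we get $\int_\delta^tV_u(s)^2\dd s=O(\log u)$, so that $I_u(t)-I_u(\delta)=O(\sqrt{\log u})$. Since $I_u(\delta)\le\e^{\lambda\delta}y_u(\lambda)$, we arrive at
\[
 \limsup_{u\to\infty}\frac{I_u(t)}{\log u}\le\e^{\lambda\delta}\,\frac{j\phi'(\lambda)}c .
\]
Let first $\delta\searrow0$ and then $\lambda\to\infty$. The right-hand side tends to $j\kappa/c=\kappa/c$. The matching lower bound is (a) if $\kappa>0$ and is trivial if $\kappa=0$.

The lower bound for $R_u(t)$ follows from \eqref{eq:Philower}. For the upper bound, let $h\in(0,t)$. Since $R_u$ is nonincreasing,
\[
 hR_u(t)\le\int_{t-h}^tR_u(s)\dd s=(L\ast I_u)(t)-(L\ast I_u)(t-h).
\]
By dominated convergence, the right-hand side divided by $\log u$ tends to $\frac\kappa c\int_{t-h}^tL_0(s)\dd s$. Dividing by $h$ and letting $h\searrow0$ finishes the proof.
\end{proof}

\section{Boundary behaviour}\label{sec:boundary}

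\subsection{Fixed times}

\begin{proof}[Proof of Theorem \ref{thm:atom}]
By \eqref{eq:Laplace}, $\P[X_t=0]=\e^{-\Phi_\infty(t)}$. If \eqref{eq:A} holds, then $\Phi_\infty(t)<\infty$ for all $t>0$ by Theorem \ref{thm:suff}. Conversely, let $\Phi_\infty(t)<\infty$ for some $t>0$. Since $b+x_0L_0(t)>0$, inequality \eqref{eq:Philower} gives $I_\infty(t)<\infty$, and \eqref{eq:A} follows from Theorem \ref{thm:nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We use two facts from \cite[Theorem 1.6]{FGW26}. First, under \eqref{eq:RV},
\[
 \limsup_{t\searrow0}\frac{\Phi_\infty(t)}{\Lambda_\alpha(t)}\le\frac{C_*(\alpha)}{\sigma^2}.
\]
Second, if $\ell\equiv1$ and $\beta=0$, then $\Phi_\infty(t)=C_*(\alpha)\Lambda_\alpha(t)/\sigma^2$ for all $t>0$ and $x_0,b\ge0$. It remains to bound the lower limit. As $x_0L([0,t])+bt=o(\Lambda_\alpha(t))$, Lemma \ref{lem:beta} allows us to take $\beta=0$.

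Put $K_t(s)=t^{1-\alpha}K(ts)/\ell(t)$ and $K_0(s)=s^{\alpha-1}/\Gamma(\alpha)$. Potter's bounds \cite[Theorem 1.5.6]{BGT87} and $\alpha>1/2$ show that $K_t\to K_0$ in $L^2(0,1)$ as $t\searrow0$. Fix $w>0$, and define
\[
 u(t)=\frac{wt^{1-2\alpha}}{\ell(t)^2},\qquad W_t(s)=t^\alpha\ell(t)V_{u(t)}(ts).
\]
Then $W_t=wK_t-cK_t\ast W_t^2$ and $0\le W_t\le wK_t$. Let $W_0$ solve the same equation with kernel $K_0$, so that
\[
 W_t-W_0=w(K_t-K_0)-c(K_t-K_0)\ast W_t^2-cK_0\ast\big((W_t+W_0)(W_t-W_0)\big).
\]
In the norm $\|f\|_\lambda=\|\e^{-\lambda\cdot}f\|_{L^2(0,1)}$, Young's convolution inequality gives
\[
 \|W_t-W_0\|_\lambda\le C\|K_t-K_0\|_\lambda+C\|K_0\|_\lambda\|W_t-W_0\|_\lambda ,
\]
where $C$ depends neither on $\lambda\ge0$ nor on small $t$. Choosing $\lambda$ with $C\|K_0\|_\lambda\le1/2$, we see that $W_t\to W_0$ in $L^2(0,1)$. Since $I_\infty\ge I_{u(t)}$ and $R_\infty\ge R_{u(t)}$, it follows from \eqref{eq:IR} that
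\[
 \liminf_{t\searrow0}\frac{\ell(t)}{t^{1-\alpha}}I_\infty(t)\ge\int_0^1W_0(s)\dd s,\qquad
 \liminf_{t\searrow0}\frac{\ell(t)^2}{t^{1-2\alpha}}R_\infty(t)\ge w-c\int_0^1W_0(s)^2\dd s .
\]
The right-hand sides are $I_w(1)$ and $R_w(1)$ for the fractional kernel. By the second fact above, they converge as $w\to\infty$ to
\[
 \frac{C_*(\alpha)}{\sigma^2(1-\alpha)}\qquad\text{and}\qquad\frac{C_*(\alpha)\Gamma(1-\alpha)}{\sigma^2\Gamma(2-2\alpha)},
\]
respectively. Inserting these bounds into $\Phi_\infty=x_0R_\infty+bI_\infty$ completes the proof.
\end{proof}

Before turning to negative moments, we note a consequence of \eqref{eq:Philower} and Theorem \ref{thm:growth}(a). If $\kappa>0$ and $0<S\le T$, then there is $\varepsilon>0$ such that for all large $u$
\begin{align}\label{eq:uniform}
 \sup_{t\in[S,T]}\E\big[\e^{-uX_t}\big]\le\exp\big(-(b+x_0L_0(T))I_u(S)\big)\le u^{-\gamma(T)}\e^{-\varepsilon\sqrt{\log u}} .
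\end{align}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By Tonelli's theorem,
\begin{align}\label{eq:mellin}
 \E[X_t^{-p}]=\frac1{\Gamma(p)}\int_0^\infty u^{p-1}\e^{-\Phi_u(t)}\dd u .
\end{align}
Theorem \ref{thm:growth}(b) shows that $\Phi_u(t)/\log u\to\gamma(t)$, so the integral diverges if $p>\gamma(t)$. If $0<p\le\gamma(t)$, then $\kappa>0$. By \eqref{eq:uniform} with $S=T=t$, the integrand is then at most $u^{-1}\e^{-\varepsilon\sqrt{\log u}}$ for large $u$, and the integral converges.
\end{proof}

\subsection{Hitting time}

Convolving \eqref{eq:VCIR} with $L$ and applying the stochastic Fubini theorem, we find that almost surely, for all $t\ge0$,
\begin{align}\label{eq:LX}
 Y_t:=\big(L\ast(X-x_0)\big)(t)=\int_0^t(b+\beta X_s)\dd s+M_t,\qquad M_t=\sigma\int_0^t\sqrt{X_s}\dd B_s .
\end{align}
We first bound the zero set from above. The point is that $X$ must be small on a whole interval to the left of each zero.

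\begin{proof}[Proof of Theorem \ref{thm:hitting}, part (a) and the upper bound in (b)]
If $\kappa=0$, then $\gamma(T)=0$ and there is nothing to prove. Let $\kappa>0$. It suffices to consider $\Z\cap[S,T]$ with $S>0$.

\textit{Step 1. The path to the left of a zero.} Let $\tau\in\Z\cap[S,T]$ and $t\in[0,\tau]$. We subtract \eqref{eq:LX} at time $\tau$ from \eqref{eq:LX} at time $t$. Since $x_0,b,X\ge0$ and $L_0$ is nonincreasing, this gives
\[
 \kappa X_t\le|M_\tau-M_t|+\int_t^\tau\big(L_0(\tau-s)+|\beta|\big)X_s\dd s .
\]
Let $h\in(0,S/2)$ be so small that $\int_0^h(L_0(s)+|\beta|)\dd s\le\kappa/2$, and put $m=\max_{[\tau-h,\tau]}X$. Then
\[
 \frac{\kappa m}2\le\max_{t\in[\tau-h,\tau]}|M_\tau-M_t|,\qquad\langle M\rangle_\tau-\langle M\rangle_{\tau-h}\le\sigma^2hm .
\]
The function $\omega(x)=x\log(\e+1/x)$ is increasing. By the Dambis--Dubins--Schwarz theorem and L\'evy's modulus of continuity, there is an almost surely finite random variable $\Xi$ such that $|M_t-M_s|^2\le\Xi\,\omega(\langle M\rangle_t-\langle M\rangle_s)$ for all $0\le s\le t\le T$. Hence either $m\le h$, or
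\[
 m\le\frac{4\sigma^2\Xi}{\kappa^2}\,h\log\Big(\e+\frac1{\sigma^2h}\Big).
\]
Set $u_n=2^n/n^2$. It follows that almost surely, for all sufficiently large $n$,
\begin{align}\label{eq:modulus}
 u_nX_t\le1\qquad\text{for all }\tau\in\Z\cap[S,T]\text{ and }t\in[\tau-2^{-n},\tau].
\end{align}

\textit{Step 2. Covering.} Let $\mathcal N_n$ be the number of intervals $[k2^{-n},(k+1)2^{-n})$ that meet $\Z\cap[S,T]$, and select one zero $\tau\in[S,T]$ from each of them. No point lies in more than two of the corresponding intervals $[\tau-2^{-n},\tau]$. By \eqref{eq:modulus}, almost surely for large $n$,
\[
 2^{-n}\mathcal N_n\le2\e\int_{S/2}^T\e^{-u_nX_t}\dd t .
\]
On the other hand, \eqref{eq:uniform} on the interval $[S/2,T]$ yields, for some $\varepsilon'>0$,
\[
 \E\Big[\sum_{n\ge1}2^{n\gamma(T)}\int_{S/2}^T\e^{-u_nX_t}\dd t\Big]\lesssim\sum_{n\ge1}n^{2\gamma(T)}\e^{-\varepsilon'\sqrt n}<\infty .
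\]
Therefore $2^{-n(1-\gamma(T))}\mathcal N_n\to0$ almost surely. If $\gamma(T)\ge1$, then $\mathcal N_n=0$ for large $n$, so there is no zero in $[S,T]$. If $\gamma(T)<1$, we obtain $\dim(\Z\cap[S,T])\le1-\gamma(T)$.
\end{proof}

To produce zeros, we construct a random measure carried by $\Z$. For each time $t$ we tilt $\P$ so that $X$ is driven towards zero at $t$, and we then integrate the densities over $t$. The second moment is controlled after restricting each density to an event that is typical under the tilted law. This kind of truncation is familiar from multiplicative chaos, see \cite{Ber17}. In our setting, the typical event says that the drift generated by the past of $X$ is small.

\begin{proof}[Proof of Theorem \ref{thm:hitting}, lower bound in (b)]
Fix $\xi\in(0,1-\gamma(T))$. After increasing $S$ if necessary, we can choose $S_0\in(0,S)$ with $\gamma(S_0)<1-\xi$. Put $b_0=b+x_0L_0(S_0)$, so that $\gamma(S_0)=\kappa b_0/c$. Choose $a>\kappa/c$ and $\varepsilon>0$, and then $\rho\in(0,S)$, such that
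\begin{align}\label{eq:choice}
 q:=a(b_0+\varepsilon)<1-\xi,\qquad\kappa+2\int_0^\rho L_0(s)\dd s\le ca .
\end{align}
By Lemma \ref{lem:girsanov} with constant $\theta$, the value of $\beta$ can be changed by passing to an equivalent measure on $\F_T$. We may thus assume that $\beta=-\mu$, where
\begin{align}\label{eq:mu}
 \mu\ge\frac2\rho\int_0^TL_0(s)\dd s
\end{align}
is a large constant, to be fixed in Step 2.

For $\eta>0$ and $t\in[0,T]$, define $v_\eta(s)=a/(s+\eta)$ and
\[
 G_t(\eta)=\exp\Big(-\int_0^tv_\eta(t-s)\dd M_s-c\int_0^tv_\eta(t-s)^2X_s\dd s\Big).
\]
Since $v_\eta(t'-s)=v_{\eta+t'-t}(t-s)$, Lemma \ref{lem:girsanov} shows that
\begin{align}\label{eq:mart}
 \E[G_t(\eta)]=1,\qquad\E[G_{t'}(\eta)\mid\F_t]=G_t(\eta+t'-t),\qquad t\le t'\le T .
\end{align}

\textit{Step 1. A pathwise bound.} Let $\Delta>0$. Integration by parts, \eqref{eq:LX} and \eqref{eq:DLac} give
\begin{align*}
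 \int_0^tv_\Delta(t-s)\dd Y_s&=v_\Delta(0)Y_t+(v_\Delta'\ast Y)(t)\\
 &=\kappa v_\Delta(0)X_t+\big((D_Lv_\Delta)\ast X\big)(t)-x_0(L\ast v_\Delta)(t).
\end{align*}
With $f_\Delta=D_Lv_\Delta+\mu v_\Delta+cv_\Delta^2$, we therefore have
\begin{align}\label{eq:logG}
 \log G_t(\Delta)=x_0(L\ast v_\Delta)(t)+b\int_0^tv_\Delta(s)\dd s-\kappa v_\Delta(0)X_t-\int_0^tf_\Delta(s)X_{t-s}\dd s .
\end{align}
We use this formula to fix a version of $G$ that is jointly continuous. Let $t\in[S,T]$. Splitting $L$ at $S_0$, we see that the sum of the first two terms in \eqref{eq:logG} is at most
\[
 \frac{ax_0L([0,S_0])}{S-S_0}+ab_0\log(1+T/\Delta).
\]
To bound $f_\Delta$ from below, we apply \eqref{eq:marchaud} with
\[
 v_\Delta(s-z)-v_\Delta(s)=\frac{az}{(s+\Delta)(s-z+\Delta)} .
\]
For $z\le s/2$ this is at most $2az/(s+\Delta)^2$, while for $z\in[s/2,s]$ we have $z\nu(z)\le s\nu(s/2)$. Using \eqref{eq:kernel}, we obtain for $s\in(0,T]$
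\[
 f_\Delta(s)\ge\frac a{(s+\Delta)^2}\Big[ca-\kappa-2\int_0^sL_0(z)\dd z+\mu s\Big]-a\log(1+T/\Delta)\,\frac{s\nu(s/2)}{s+\Delta}.
\]
The bracket is nonnegative, by \eqref{eq:choice} if $s\le\rho$ and by \eqref{eq:mu} if $s>\rho$. Consequently there is a constant $C_0$ such that, for $t\in[S,T]$ and $\Delta\ge\eta>0$,
\begin{align}\label{eq:Gbound}
 G_t(\Delta)\le C_0(1+T/\Delta)^{a(b_0+J_t^\eta)},\qquad\text{where}\quad J_t^\eta=\int_0^t\frac{s\nu(s/2)}{s+\eta}X_{t-s}\dd s .
\end{align}

\textit{Step 2. The tilted process.} Let $t\in[S,T]$ and $\eta\in(0,1]$, and let $\Q$ have density $G_t(\eta)$ with respect to $\P$. By Lemma \ref{lem:girsanov}, the mean $x(r)=\E^\Q[X_r]$ is continuous on $[0,t]$ and satisfies
\[
 x=x_0+K\ast(b-gx),\qquad g(r)=\mu+\frac{2ca}{t-r+\eta}.
\]
Convolving with $L$ and using $x\ge0$, we get
\begin{align}\label{eq:mean1}
 \mu\int_0^tx(r)\dd r\le bT+x_0L([0,T]).
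\end{align}
Next we compare $x$ with $\bar x(r)=C_1(\eta+\min\{t-r,\rho\})$. The difference $\chi=\bar x-x$ solves
\[
 \chi=\bar x(0)-x_0+K\ast(F-g\chi),\qquad F=L\ast\bar x'+g\bar x-b .
\]
Here $\bar x(0)\ge C_1\rho$. On $(0,t-\rho)$ we have $L\ast\bar x'=0$, and so $F\ge2caC_1\rho/(T+1)-b$. On $(t-\rho,t)$ we have $L\ast\bar x'\ge-C_1L([0,\rho])\ge-caC_1$ by \eqref{eq:choice}, and so $F\ge caC_1-b$. We can thus choose $C_1$, independently of $\mu$, $\eta$ and $t$, such that $\bar x(0)\ge x_0$ and $F\ge0$. The positivity property of \eqref{eq:linear} gives $\chi\ge0$, and hence
\begin{align}\label{eq:mean2}
 \E^\Q[X_{t-s}]\le C_1(s+\eta),\qquad s\in[0,t].
\end{align}
By \eqref{eq:mean1} and \eqref{eq:mean2}, for every $\delta\in(0,S)$,
\[
 \E^\Q[J_t^\eta]\le C_1\int_0^\delta s\nu(s/2)\dd s+\nu(\delta/2)\,\frac{bT+x_0L([0,T])}\mu .
\]
We first choose $\delta$ and then fix $\mu$ so that the right-hand side is at most $\varepsilon/4$. These choices do not depend on $\eta$ or $t$. By Markov's inequality, the event
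\[
 \Omega_t^\eta=\{J_t^\eta\le\varepsilon,\ X_t\le4C_1\eta\}\in\F_t
\]
satisfies $\E[G_t(\eta)\mathbf 1_{\Omega_t^\eta}]=\Q[\Omega_t^\eta]\ge1/2$.

\textit{Step 3. A measure on the zero set.} Consider the random measures $m_\eta(\mathrm dt)=G_t(\eta)\mathbf 1_{\Omega_t^\eta}\dd t$ on $[S,T]$. For a measure $m$ on $[S,T]$, write $|m|$ for its mass and
\[
 \mathcal I(m)=\iint|t-t'|^{-\xi}\,m(\mathrm dt)m(\mathrm dt')\ge T^{-\xi}|m|^2
\]
for its energy. Step 2 gives $\E|m_\eta|\ge(T-S)/2$. For $t<t'$, we drop the indicator at time $t'$ and apply \eqref{eq:mart} and \eqref{eq:Gbound}. This yields
\begin{align*}
 \E[\mathcal I(m_\eta)]&\le2\int_S^T\!\!\int_t^T(t'-t)^{-\xi}\,\E\big[G_t(\eta)\mathbf 1_{\Omega_t^\eta}G_t(\eta+t'-t)\big]\dd t'\dd t\\
 &\le2C_0T\int_0^Tz^{-\xi}(1+T/z)^q\dd z .
\end{align*}
The last expression does not depend on $\eta$, and it is finite since $\xi+q<1$. By the Paley--Zygmund and Markov inequalities, there are $p_0>0$ and $C_2<\infty$ such that
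\[
 \P\big[\,|m_{1/n}|\ge(T-S)/4,\ \mathcal I(m_{1/n})\le C_2\big]\ge p_0,\qquad n\ge1 .
\]
With probability at least $p_0$, infinitely many of these events occur. In that case the masses are bounded along the corresponding indices, and a subsequence converges weakly to a measure $m\ne0$ on $[S,T]$. Lower semicontinuity of the energy gives $\mathcal I(m)\le C_2$. Since $X$ is continuous and $\int X_t\,m_\eta(\mathrm dt)\le4C_1\eta|m_\eta|$, we also have $\int X_t\,m(\mathrm dt)=0$. Hence $\Z\cap[S,T]$ carries a nonzero measure of finite $\xi$-energy, and its dimension is at least $\xi$ by the energy method \cite[Theorem 4.27]{MP10}.
\end{proof}

\subsection{Limit distribution}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $0<T<t$, \eqref{eq:IR} and \eqref{eq:Philower} give
\[
 L_0(\infty)I_u(t)\le R_u(t)\le R_u(T)+\beta\big(I_u(t)-I_u(T)\big).
\]
We rearrange and let $t\to\infty$ to obtain
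\begin{align}\label{eq:tail}
 0\le I_u(\infty)-I_u(T)\le\frac{R_u(T)-L_0(\infty)I_u(T)}{L_0(\infty)-\beta}.
\end{align}
By Theorems \ref{thm:suff} and \ref{thm:nec}, $I_u(\infty)$ is therefore bounded in $u$ if and only if \eqref{eq:A} holds. In view of \eqref{eq:pi}, this proves the statement on the atom.

Next, \eqref{eq:tail} and Theorem \ref{thm:growth}(b) yield
\[
 \limsup_{u\to\infty}\frac{I_u(\infty)}{\log u}\le\frac\kappa c\Big(1+\frac{L_0(T)-L_0(\infty)}{L_0(\infty)-\beta}\Big),
\]
and the right-hand side tends to $\kappa/c$ as $T\to\infty$. If $\kappa>0$, Theorem \ref{thm:growth}(a) gives $I_u(\infty)\ge I_u(1)\ge\frac\kappa c\log u+\varepsilon\sqrt{\log u}$ for large $u$. Inserting these bounds into \eqref{eq:pi} and the analogue of \eqref{eq:mellin}, we get divergence for $p>\gamma(\infty)$ and convergence for $0<p\le\gamma(\infty)$.
\end{proof}

\appendix

\section{Comparison principle and change of measure}\label{app:comparison}

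Fix $T>0$. We rely on the following positivity property, which is the scalar case of \cite[Theorem C.2]{ALP19}. If $a_0,a_1\ge0$, $0\le F\in L^1(0,T)$ and $G\in L^2(0,T)$, then
\begin{align}\label{eq:linear}
 \chi=a_0+a_1K+K\ast(F+G\chi)
\end{align}
has a unique solution $\chi\in L^2(0,T)$, and this solution is nonnegative.

Let $\mathcal D$ be the set of all $f\in L^1(0,T)$ for which $L\ast f$ has an absolutely continuous version on $[0,T]$, and put $D_Lf=(L\ast f)'$. Convolving with $K$ and differentiating shows that
\begin{align}\label{eq:inversion}
 f=(L\ast f)(0)K+K\ast D_Lf\in L^2(0,T),\qquad f\in\mathcal D .
\end{align}
Every absolutely continuous $f$ belongs to $\mathcal D$, with
\begin{align}\label{eq:DLac}
 (L\ast f)(0)=\kappa f(0),\qquad D_Lf=f(0)L_0+\kappa f'+L_0\ast f' .
\end{align}
For $f\in C^1([0,T])$, integration by parts and $zL_0(z)\to0$ as $z\searrow0$ turn this into
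\begin{align}\label{eq:marchaud}
 D_Lf(s)=\kappa f'(s)+L_0(s)f(s)-\int_0^s\nu(z)\big(f(s-z)-f(s)\big)\dd z .
\end{align}

\begin{Lemma}[Comparison principle]\label{lem:comparison}
Let $f_1,f_2\in\mathcal D$ satisfy $(L\ast f_1)(0)\le(L\ast f_2)(0)$ and
\[
 D_Lf_1-\beta f_1+cf_1^2\le D_Lf_2-\beta f_2+cf_2^2\qquad\text{a.e.\ on }(0,T).
\]
Then $f_1\le f_2$ a.e.\ on $(0,T)$.
\end{Lemma}

\begin{proof}
Let $F\ge0$ be the difference between the two sides of the differential inequality. By \eqref{eq:inversion}, $\chi=f_2-f_1$ solves \eqref{eq:linear} with $a_0=0$, $a_1=(L\ast\chi)(0)$ and $G=\beta-c(f_1+f_2)$.
\end{proof}

The next lemma is standard, compare \cite[Section 7]{ALP19}. We include its short proof.

\begin{Lemma}[Change of measure]\label{lem:girsanov}
Let $\theta:[0,T]\to\R$ be bounded and measurable, and let $M$ be as in \eqref{eq:LX}. Then
\[
 \mathcal E_t=\exp\Big(-\int_0^t\theta(s)\dd M_s-c\int_0^t\theta(s)^2X_s\dd s\Big),\qquad t\in[0,T],
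\]
is a martingale. Under the measure $\Q$ with density $\mathcal E_T$, the process $X$ solves \eqref{eq:VCIR} on $[0,T]$ with $\beta-2c\theta(s)$ in place of $\beta$. Its mean $x(t)=\E^\Q[X_t]$ is continuous and satisfies $x=x_0+K\ast(b+(\beta-2c\theta)x)$.
\end{Lemma}

\begin{proof}
By \cite[Lemma 3.1 and Remark 3.2]{ALP19}, a continuous solution of a stochastic Volterra equation with predictable coefficients of linear growth satisfies $\sup_{t\le T}\E[X_t^2]\le C$, where $C$ depends only on $x_0$, $K$, $T$ and the growth constant. Let $T_n=T\wedge\inf\{t:X_t\ge n\}$. By Novikov's criterion, $\mathcal E_{T_n}$ is the density of a probability measure $\Q_n$. Under $\Q_n$, the drift of $X$ is $b+(\beta-2c\theta\mathbf 1_{[0,T_n]})X$. The moment bound therefore shows that
\[
 \E[\mathcal E_{T_n}\log\mathcal E_{T_n}]=c\,\E^{\Q_n}\Big[\int_0^{T_n}\theta(s)^2X_s\dd s\Big]
\]
is bounded in $n$. Hence $(\mathcal E_{T_n})_n$ is uniformly integrable, and $\E[\mathcal E_T]=1$. The remaining claims follow from Girsanov's theorem and the same moment bound under $\Q$.
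\end{proof}

\section{Kernels with a logarithmic singularity}

\begin{proof}[Proof of Corollary \ref{cor:log}]
(a) In the notation of \eqref{eq:grid}, the assumption gives $k_i\gtrsim N^ii^\delta$, and so $h_i\lesssim i^{-\delta}$ for $i\geq1$. Since $\delta>2$, both $\sum_ih_i$ and $\sum_i\sqrt{h_i}$ converge. Thus \eqref{eq:A} follows from \eqref{eq:block1} and \eqref{eq:block2}, and Theorem \ref{thm:atom} applies.

(b) The function $1/(tg_1(t))$ is not integrable at zero, so the first condition in \eqref{eq:A} fails.

(c) Define the completely monotone function
\[
 L_0(t)=\int_{\e^\e}^\infty\frac{\e^{-tx}}{(\log x)^2(\log\log x)^\delta}\dd x .
\]
Karamata's theorem \cite[Theorem 1.7.1]{BGT87} gives, as $t\searrow0$,
\[
 L_0(t)\sim\frac1{t\log(1/t)\,g_\delta(t)},\qquad\nu(t)=-L_0'(t)\sim\frac1{t^2\log(1/t)\,g_\delta(t)} .
\]
In particular, $L_0$ is unbounded and locally integrable, with $\int_0^tL_0(s)\dd s\sim1/g_\delta(t)$. By \cite[Chapter 5, Theorem 5.4]{GLS90}, there is a completely monotone function $K$ with $K\ast L_0=1$. As $\lambda\to\infty$, we have $\lambda\widehat K(\lambda)=1/\widehat L_0(\lambda)\sim g_\delta(1/\lambda)$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT87} then yield $K\sim g_\delta$ at zero. Since $(K(t)-K(t+h))^2\le K(t)^2-K(t+h)^2$, condition (K) holds with any $H<1/2$. The first integral in \eqref{eq:A} converges because $\delta>1$. The second one diverges because $\sqrt{\nu(t)}\sim1/(tg_{\delta/2}(t))$ and $\delta/2\le1$.
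\end{proof}

\end{document}
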